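\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{noitemsep,topsep=2pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Hx}{\operatorname{Holant}^{\times}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\numP}{{\rm \#P}}

\title{\bf Dichotomy Result on Bipartite Holant Problems\\ with Matchgate Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a decidable complexity dichotomy for Boolean Holant problems on bipartite graphs drawn in the plane, where every crossing of two edges that both carry a 1 contributes a factor $-1$. These are the planar Holant problems in which the matchgate crossover is available. For arbitrary finite sets of algebraic complex signatures on the two sides, symmetric or not, the problem is either in FP or \numP-hard. When the signatures satisfy a parity condition, the tractability criterion is that every invertible transfer matrix on six wires has a free-fermion spectrum, up to roots of unity. In one of the tractable cases, half of each edge is evaluated by Kasteleyn's algorithm and the other half by a Gauss sum.
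\end{abstract}

\section{Introduction}

A Holant problem asks for the value of a tensor network. The edges of a graph are variables, each vertex $v$ carries a constraint function $f_v$, called a signature, and we compute $\sum_\sigma\prod_v f_v(\sigma|_v)$. Counting perfect matchings is the standard example. It is \numP-hard in general, but Kasteleyn's algorithm solves it on planar graphs. Valiant's holographic algorithms~\cite{Valiant} extend this to all planar problems whose signatures are realized by matchgates. In this paper the variables are Boolean and the graph is bipartite, with signatures from a set $\cF$ on the left and a set $\cG$ on the right.

Fan and Cai~\cite{FanCai} began the bipartite classification with one nonnegative symmetric ternary signature against $(=_3)$. They asked about several signatures, other arities and complex values. They also observed that one of their hard problems becomes easy on planar graphs, by matchgates. Signed and complex weights were treated in~\cite{CFL,YLiu}. On general graphs their questions now have a complete answer. Liu, Meng and Wang~\cite{LMW} classified all complex Boolean Holant problems. Zhou~\cite{Zhou} did so on every finite domain, which includes the bipartite case.

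Kasteleyn's algorithm plays no role in these two theorems. The published dichotomies in which it does appear assume more about the signatures. They treat symmetric signatures~\cite{CFGW}, sets that contain all equalities~\cite{CaiFu}, the eight-vertex model~\cite{FCST}, or one symmetric ternary signature against $(=_3)$~\cite{CaiFan}.

Kasteleyn's algorithm tolerates crossings, provided that two crossing edges contribute $-1$ when both carry a 1~\cite{CG,Bravyi}. Write $\Hx(\cF\mid\cG)$ for the bipartite problem with this rule. It contains every planar instance, and it is the usual contraction rule for networks of fermions. We prove that \emph{for all finite $\cF$ and $\cG$, the problem $\Hx(\cF\mid\cG)$ is in FP or \numP-hard, and it is decidable which}. We assume no symmetry, no auxiliary signatures and no closure under conjugation. The theorem is not a case of~\cite{Zhou}, since it has determinants on the tractable side. It also needs an algorithm that the planar lists above do not contain. A Boolean edge carries two Majorana operators, and in a bipartite graph one of them can belong to a network of matchgates while the other belongs to a network of affine signatures.

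The main obstacle is the one met in~\cite{FanCai}: a bipartite problem has very few gadgets. Unary signatures may be unavailable, and a gadget cannot be joined to its mirror image. Following Zhou~\cite{Zhou}, we work on the covers of one instance and balance its signatures, after which mirror images lie in the Zariski closure of the gadgets. The interpolation by words in Lemma~\ref{hard} is also his. The use of a linear program to shrink supports follows Guan, Shao and Shi~\cite{GSS}. The new part is the structure theory of Sections~\ref{sec:basic} and~\ref{sec:parity}. We cut wires into \emph{atoms}, which may be half-wires, and study a smallest set of correlated atoms. One induction then separates the matchgate, affine and product parts of a signature. Minimal supports were used for quantum codes by Rains~\cite{Rains}, and stabilizers made of Majorana operators were studied in~\cite{BTL}.

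We do not classify planar problems without the crossover, or larger domains with it. The second question is close to classifying all graph parameters of exponentially bounded edge-connection rank~\cite{Whistler}.

\section{Preliminaries}

A signature of arity $k$ is a function $f:\{0,1\}^k\to\overline{\mathbb Q}$, also viewed as a vector in $(\mathbb C^2)^{\otimes k}$. It \emph{has parity} if its support has only even or only odd Hamming weights. Every signature is the sum of its even \emph{part} and its odd part.

A \emph{grid} $\Omega$ is a bipartite multigraph drawn in the plane, labelled from $\cF$ on the left and from $\cG$ on the right. The ports of each vertex are ordered counterclockwise. Edges may cross each other and themselves, transversally and two at a point. Closed edges without vertices, called \emph{rings}, are allowed. The problem $\Hx(\cF\mid\cG)$ is to compute
\[
\Hx(\Omega)=\sum_{\sigma:E\to\{0,1\}}(-1)^{\operatorname{cr}(\sigma)}\prod_v f_v(\sigma|_v),
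\]
where $\operatorname{cr}(\sigma)$ counts the crossings at which both branches carry 1. Thus a crossing acts as a vertex with signature $\chi(x)=(-1)^{x_1x_2}[x_1=x_3][x_2=x_4]$, and $\Hx(\cF\mid\,=_2)$ is the planar Holant problem of $\cF\cup\{\chi\}$.

A \emph{gadget} is a grid in a disk with dangling edges. A small self-crossing, or \emph{kink}, applies $Z=\operatorname{diag}(1,-1)$ to an edge. A drawing is \emph{standard} if the vertices lie on a line and the edges lie above it. A \emph{transfer matrix on $k$ wires} is the $2^k\times2^k$ matrix of a gadget with $k$ inputs and $k$ outputs, in which the $j$th output may legally be joined to the $j$th input.

\begin{lemma}\label{redraw}
Suppose all labels have parity. After kinks are added to suitable edges, any new drawing of a gadget has the same signature as the old one, up to sign. The kinks and the sign can be found in polynomial time.
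\end{lemma}
\begin{proof}
Two drawings are related by three kinds of moves: adding or removing kinks, moves that preserve the parity of the number of crossings of every pair of edges, and pulling an edge $e$ over a vertex $v$. The last multiplies a nonzero term by $(-1)^{\sigma(e)\pi}$, where $\pi$ is the parity of $f_v$. So the two sign functions differ by $(-1)^{\ell(\sigma)}$, with $\ell$ affine, on the affine space of assignments with the right parities. Linear algebra finds $\ell$.
\end{proof}

On $k$ wires put $\gamma_j=Z^{\otimes(j-1)}\otimes X\otimes I^{\otimes(k-j)}$ and $\delta_j=Z^{\otimes(j-1)}\otimes Y\otimes I^{\otimes(k-j)}$, with $X,Y$ the Pauli matrices. These are anticommuting Hermitian involutions, and $Z_j=-i\gamma_j\delta_j$. They are an orthonormal basis of a plane $M_j$, whose real unit vectors are called \emph{Majorana operators}. Monomials in the $\gamma_j,\delta_j$ form a basis of all matrices, which defines \emph{degree}. An \emph{operator} is a matrix with only terms of even degree.

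Conjugation by $\chi$ exchanges two adjacent wires with their planes. So gadgets can multiply and trace operators on any subsets of wires, and operators on disjoint subsets commute. Let $\tau_B$ be the partial trace over $B$ with $\tau_B(1)=1$, and let $\|T\|^2=\tau(T^\dagger T)$. The \emph{contraction} over $B$ of $T$ on $AB$ and $T'$ on $A'B$ is $\tau_B(TT')$. Superscripts distinguish copies of a wire.

The edge $E=\langle00|+\langle11|$ satisfies $E\gamma_2=-iE\delta_1$ and $E\delta_2=-iE\gamma_1$. We identify the planes at the two ends of an edge in this way, with the orientation of a kinked edge accounted for by a common sign. A \emph{gauge transformation} applies $\operatorname{diag}(1,t_e)$ at the left end of each edge $e$ and its inverse at the right end. It rotates the planes and preserves the value.

We use two classical tractable families.
\begin{itemize}
\item A signature $g$ with parity is a \emph{matchgate signature} iff $\Lambda(g\otimes g)=0$, where $\Lambda=\sum_j(\gamma_j^{(1)}\gamma_j^{(2)}+\delta_j^{(1)}\delta_j^{(2)})$. The crossing $\chi$ is one, and planar networks of them can be evaluated in polynomial time~\cite{CG,Bravyi}.
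\item A function is \emph{affine} if it has the form $c\, i^{\ell(x)}(-1)^{q(x)}$ on an affine subspace of $\mathbb F_2^k$ and vanishes elsewhere, with $\ell$ linear over $\mathbb Z$ and $q$ quadratic. Up to scalars, the nonzero ones are the stabilizer states~\cite{CGW}. Products and partial sums of affine functions are affine and computable in polynomial time~\cite{CLX}.
\end{itemize}
For orthogonal Majorana operators $m,m'$, conjugation by the \emph{braid} $1+mm'$ exchanges them up to sign. A braid is a matchgate signature, and it is affine when $m,m'$ are among the $\gamma_j,\delta_j$.

An invertible matrix of order $2^k$ is \emph{free} if its eigenvalues can be listed as
\begin{equation}\label{free}
\omega_S\,\lambda\prod_{j\in S}\mu_j\qquad(S\subseteq\{1,\dots,k\}),
\end{equation}
where the $\omega_S$ are roots of unity. Our main result is the following.

\begin{theorem}\label{main}
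Let $\cF$ and $\cG$ be finite sets of algebraic complex Boolean signatures. Then $\Hx(\cF\mid\cG)$ is in {\rm FP} or is \numP-hard under Turing reductions, and it is decidable which case applies. If all signatures have parity, then the problem is in {\rm FP} when every invertible transfer matrix on six wires is free, and it is \numP-hard otherwise.
\end{theorem}

We shall apply three known results. The last is needed only in Section~\ref{sec:noparity}.

\begin{theorem}[\cite{BG}]\label{BG}
Let $A$ be a symmetric matrix of rank at least 2 with positive rational entries, and let the $n_i$ be positive integers. Computing $\sum_c\prod_u n_{c(u)}\prod_{uv\in E}A_{c(u)c(v)}$ for a given graph is \numP-hard.
\end{theorem}

\begin{theorem}[\cite{KN,DK}; see {\cite[Section 2.1]{Zhou}}]\label{inv}
Let a product of general linear groups act on a tuple $y$ of tensors, with one group for each type of wire. For a given boundary, the span of the contraction diagrams in $y$ is computable when $y$ is algebraic. If $y$ is a critical point of the norm on its orbit, then the conjugate of each member of $y$ lies in the span for the dual boundary.
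\end{theorem}

For the second statement, the orbit is closed and the stabilizer of $y$ is closed under adjoints. So the stabilizer fixes the conjugate tensor, and on a closed orbit the diagrams span all fixed tensors.

\begin{theorem}[{\cite[Theorems 1.3 and 1.5]{Zhou}}]\label{zhou}
Every Holant problem on general graphs, given by finitely many algebraic signatures on a finite domain, is in {\rm FP} or \numP-hard, and it is decidable which.
\end{theorem}

\section{Interpolation From Covers}\label{sec:covers}

Fix a grid $\Omega$. A gadget \emph{over $\Omega$} is made of copies of the vertices of $\Omega$ and of bare wires, and a copy of a port may be joined only to a copy of its partner. So the edges of $\Omega$ serve as types of wires. A closed gadget over $\Omega$ is a \emph{cover}.

Consider the linear program that asks for a probability distribution on each $\operatorname{supp}f_v$, such that the two ends of each edge have the same marginal. Call $\Omega$ \emph{feasible} if it has a solution. In that case let the \emph{reduced signature} $g_v$ be the restriction of $f_v$ to the strings that have positive probability in some solution.

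\begin{lemma}\label{lp}
If $\Omega$ is connected and infeasible, its covers with at least one vertex have value 0; so any infeasible grid has value 0. If $\Omega$ is feasible, replacing $f_v$ by $g_v$ changes the value of no cover. After an algebraic gauge transformation and scaling, the $g_v$ are \emph{balanced}: the $|g_v|^2$ are probability distributions that solve the program.
\end{lemma}
\begin{proof}
Adjacent vertices have equally many copies in a cover. Averaging an assignment of nonzero weight over these copies solves the program on the components that occur. This gives the first two claims.

For the third, minimize $\sum_v\log\sum_x|g_v(x)|^2e^{\pm\langle t,x\rangle}$ over $t\in\mathbb R^E$, with sign $+$ on the left and $-$ on the right. Take a solution that is positive on all the supports. We may subtract its mean from $x$ in every term, because these corrections cancel. Each term is then bounded below, and tends to infinity in the directions in which it is not constant. So the minimum is attained, and a vanishing gradient is the balance condition. The equations are polynomial in $e^t$, so they have an algebraic solution.
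\end{proof}

The \emph{mirror image} $\bar g$ of $g$ has conjugate values, reversed port order, and the port types of the partners. In the next lemma a vertex may carry several labels $g_{v,j}$, and balance refers to $\sum_j|g_{v,j}|^2$.

\begin{lemma}\label{mirror}
Suppose all labels have parity, and fix $s\ge1$ and a boundary. Let $L$ be the span of the tensors $D_1\otimes\dots\otimes D_s$, where $D_1,\dots,D_s$ are labellings of one standard drawing. Then $L$ is computable, both for gadgets over $\Omega$ and for all gadgets of $(\cF\mid\cG)$. If the labels on $\Omega$ are balanced, then $\bar g_{v,j_1}\otimes\dots\otimes\bar g_{v,j_s}\in L$ for the corresponding boundary.
\end{lemma}
\begin{proof}
Replace each wire by $s$ parallel wires, with space $V=(\mathbb C^2)^{\otimes s}=V_0\oplus V_1$ graded by parity. Let $y$ be the tuple of all tensors $g_{v,j_1}\otimes\dots\otimes g_{v,j_s}$, with corresponding ports brought together by crossings. Up to sign and the same regrouping at the boundary, $D_1\otimes\dots\otimes D_s$ is the given drawing evaluated on $y$. A kink now acts as the parity operator of $V$, and a crossing gives $-1$ when both its wires are in $V_1$.

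Linear combinations of kinks restrict each wire to $V_0$ or $V_1$, after which the crossings give a constant sign. So $L$ is the span of ordinary contraction diagrams in $y$ for the group $\prod_e\mathrm{GL}(V_0)\times\mathrm{GL}(V_1)$. By parity, the one-port marginals of the $g_{v,j}$ are diagonal. Summed over labels, the marginal of $y$ at a port is the $s$th tensor power of theirs. For balanced labels it is the same at both ends of each edge, which says that $y$ is a critical point of the norm. Theorem~\ref{inv} applies.
\end{proof}

From now until Section~\ref{sec:noparity}, all signatures have parity and $\Omega$ is feasible, with balanced labels $g_v$. For each boundary take the Zariski closure of the scalar multiples of the gadgets over $\Omega$, and let $\cC$ be the union of these closures. By Lemma~\ref{mirror}, a homogeneous polynomial that vanishes on the gadgets vanishes on $\bar g_v$. So $\bar g_v\in\cC$, and we have the following.
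\begin{enumerate}[label=(C\arabic*)]
\item $\cC$ is closed under gadget constructions and mirror images. Its operators are closed under products, adjoints, partial traces and conjugation by $Z_j$.
\item If $T\in\cC$ is positive semidefinite, then all powers $T^t$ on its support lie in $\cC$, since they lie in the closure of $\{T^k\}$. So does its support projector.
\item The invertible operators of $\cC$ on a given list of wires form an algebraic group. We call the elements of its Lie algebra \emph{generators}. They include $\log T$ when $T\in\cC$ is positive definite or close to 1.
\end{enumerate}
Taylor coefficients of $\log\tau_B(e^{sH}e^{tH'})$ are generators when $H$ and $H'$ are. So $\tau_BH$ is a generator, and so is the contraction of $H$ and $H'$ if $\tau_BH=\tau_BH'=0$. By partial traces and conjugation by $Z_j$, every generator is a sum of generators that on each wire $j$ are trivial, equal to $Z_j$, or in $M_j$. We call $\Omega$ \emph{quadratic} if all generators have degree at most 2.

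\begin{lemma}\label{hard}
If $\Omega$ is not quadratic, then $\Hx(\cF\mid\cG)$ is \numP-hard, and some invertible transfer matrix on six wires is not free.
\end{lemma}
\begin{proof}
Take an algebraic Hermitian generator $H\neq0$ of degree at least 4 that on each of its wires is $Z_j$ or lies in $M_j$. Let $A$ be one wire of the first kind if there is one, and any two wires otherwise. Let $B$ be the remaining wires. Write $H=\sum_ku_kw_k$ with traceless Hermitian $u_k$ on $A$ and orthonormal traceless Hermitian $w_k$ on $B$.

Suppose the $u_k$ do not commute. Then $[H_{AB},H_{AB'}]=\sum[u_k,u_l]w_kw_l'$ is nonzero. Each $[u_k,u_l]$ is a combination of the two operators $Z_j$ on $A$, so we can start again with a wire of the first kind. Hence we may assume that the $u_k$ commute. Contraction over $B$ gives the generator
\[
T=\sum_ku_k\otimes u_k=\sum_{i,j}h_{ij}\,P_i\otimes P_j,
\]
where the $P_i$ are the joint eigenprojectors of the $u_k$. Some $h_{ii}+h_{jj}-2h_{ij}$ is nonzero. Choose a $\mathbb Q$-linear map $\varphi:\mathbb R\to\mathbb Q$ that is nonzero on this number and integral on all $h_{ij}$. The Zariski closure of $\{e^{tT}\}$ contains $K=\sum2^{\varphi(h_{ij})}P_i\otimes P_j$.

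Given a graph, take a copy of $A$ for each vertex, apply $K$ for each edge, and close all wires. The value is the sum in Theorem~\ref{BG}, with $n_i=\tr P_i$ and a positive matrix of rank at least 2. It remains to simulate $n$ occurrences of $K$.

Since $K$ is invertible, it lies in the closure of the scalar multiples of the invertible gadgets. These gadgets form a monoid of matrices over a number field, and finitely many of them generate a dense submonoid~\cite[Lemma 2.4]{Zhou}. So $K^{\otimes n}$ is a linear combination of tensors $W^{\otimes n}$ with $W$ a word in these gadgets. Such tensors span a space of dimension $n^{O(1)}$. Closing the span under multiplication by the chosen gadgets finds spanning words of polynomial length, and the coefficients, in polynomial time. Substituting a word for $K$ gives a cover, which the oracle evaluates by Lemma~\ref{lp}.

For the second claim, put $R=T_{12}+T_{23}+T_{13}$ on three copies of $A$, and add idle wires if there are fewer than six. Then $\tau(R)=0$, and
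\[
\tau(R^3)=3\sum_{k,l,m}\tau(u_ku_lu_m)^2+6\tr\big(\Gamma^3\big)>0,\qquad\Gamma_{kl}=\tau(u_ku_l).
\]
The logarithms of the moduli of the numbers~\eqref{free} are symmetric about their mean. So $e^R$ is not free.

Fix a number field containing all entries of $\cF$ and $\cG$. Let $N$ be a multiple of the order of every root of unity in its extensions of degree at most $64!$. Let $\mathcal Y$ be the set of invertible $W$ such that $W^N$ has a spectrum~\eqref{free} with all $\omega_S=1$. This is a closed cone in $\mathrm{GL}_{64}$, and a transfer matrix is free iff it lies in $\mathcal Y$. As $e^R\in\cC\setminus\mathcal Y$, some invertible gadget $W$ over $\Omega$ is outside $\mathcal Y$. Each $\tr W^k$ is the value of a cover. So restoring the labels $f_v$ only scales the spectrum of $W$.
\end{proof}

\begin{lemma}\label{notfree}
If an invertible transfer matrix $W$ is not free, then some feasible grid is not quadratic.
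\end{lemma}
\begin{proof}
Let $\Omega$ be obtained by joining the outputs of $W$ to its inputs. The covers with values $\tr W^k$ contain copies of all vertices, and they do not all vanish, so $\Omega$ is feasible. Passing to the balanced labels only scales the spectrum of $W$. A power of the resulting matrix lies in the identity component of the group in (C3). If $\Omega$ were quadratic, this component would lie in the product of the scalars and the complex spin group. Every element of that group has a spectrum~\eqref{free}.
\end{proof}

\section{A Basic Lemma}\label{sec:basic}

In this section $\Omega$ is quadratic. For a wire $a$, let $N_a\subseteq M_a$ be the smallest subspace such that every generator in $M_a\otimes M_b$, for any other wire $b$, lies in $N_a\otimes M_b$. It has a real basis, since generators are closed under adjoints.

Contracting two generators with real matrix $m$ over $b$ gives a generator on two copies of $a$ with matrix $mm^{\mathsf T}$. Sums and further contractions then give the generator $\sum_m m^{(1)}m^{(2)}$, where $m$ ranges over an orthonormal basis of $N_a$. Its exponential rotates the two copies of $N_a$ into each other. Rotating and tracing out a fresh copy multiplies each $m\in N_a$ by any given $\eta\in[0,1]$. We call this \emph{damping}. Rotating by a right angle shows that $1+m^{(1)}m^{(2)}\in\cC$ if $N_a=\mathbb Cm$.

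We now cut each wire into \emph{atoms}. If $N_a\ne0$, it is a \emph{soft} atom. All other atoms are \emph{hard}.
\begin{itemize}
\item If $\dim N_a=1$, then $N_a^\perp$ is a hard atom.
\item If $N_a=0$ and $1+Z^{(1)}Z^{(2)}\in\cC$, the wire is one atom, called \emph{classical}.
\item Otherwise, if $N_a=0$ and $\cC$ contains a braid $1+m^{(1)}m^{(2)}$, fix such an $m$. The lines $\mathbb Cm$ and $m^\perp$ are two atoms.
\item Any other wire with $N_a=0$ is one atom, called \emph{rigid}.
\end{itemize}
Turning a gadget through $180^\circ$ shows that these notions agree at the two ends of an edge, and we make the same choice of $m$ there. One-dimensional hard atoms are \emph{strands}. The braid moves an atom to a fresh wire, so we may trace and contract atoms individually. On a classical wire, multiplying on both sides by $1+Z^{(1)}Z^{(2)}$ and tracing out the copy deletes the off-diagonal terms. We call this \emph{dephasing}.

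A wire with $N_a\neq M_a$ is \emph{weighted} if $Z_a$ is a generator. It is then classical or rigid, since otherwise conjugating $Z_a$ by the braid would give $N_a=M_a$. By (C3) and the definition of $N_a$ we have:
\begin{quote}
$(*)$\quad An operator of $\cC$ on hard atoms that is positive definite, or close enough to 1, is a scalar times a product of diagonal matrices on weighted wires.
\end{quote}

For an operator $T$ and a wire $a$, write $T=\sum_\sigma\sigma T_\sigma$, where $\sigma\in\{1,Z_a,\gamma_a,\delta_a\}$ and $T_\sigma$ does not involve $a$. The \emph{Schmidt space} of $T$ at $a$ is the smallest space of $2\times2$ matrices from which the factors on $a$ can be taken.

\begin{lemma}\label{rigid}
Let $a$ be rigid and unweighted, and let $T\in\cC$. Suppose the Schmidt space of $T$ at $a$ has dimension at least 2 and contains an invertible matrix. Then the four $T_\sigma$ are orthogonal and have equal norms.
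\end{lemma}
\begin{proof}
Join $T$ to its mirror image along everything but $a$. This gives the Gram matrix $\Phi\in\cC$ of the $T_\sigma$, a positive semidefinite operator on two wires of the type of $a$ with opposite directions. Its range is the Schmidt space. So its support projector $P$ has invertible partial traces, which are scalar by $(*)$.

Rotate the two planes by a singular value decomposition. Then $P$ is a combination of 1 and the commuting involutions $Z_1Z_2$, $i\gamma_1\gamma_2$, $i\delta_1\delta_2$. If $P$ has rank 2, it is $\frac12(1\pm w)$ for one of these involutions $w$. Contracting two copies shows that $a$ is classical or has a braid, which is impossible. If $P$ has rank 3, it is proportional to 1 plus $\pm\frac13$ times each involution. Repeated contraction gives non-scalar operators tending to 1, contrary to $(*)$. So $\Phi$ is positive definite, and it is scalar by $(*)$.
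\end{proof}

Strands and classical wires are \emph{binary} atoms. Each has one \emph{letter} $\sigma$, namely its Majorana operator or $Z$. A binary atom is \emph{linear} if $1+\sigma^{(1)}\sigma^{(2)}\sigma^{(3)}\sigma^{(4)}\in\cC$, and \emph{plain} otherwise. The sign of the second term does not matter: for a strand we can conjugate by $Z$, and for a classical wire we can contract two copies over two wires to obtain the sign $+$.

A \emph{frame} on a rigid wire is a pair of orthogonal real lines in its plane. Its letters are $Z$ and a Majorana operator from each line. A \emph{word} is a product of letters on distinct atoms, scaled to be a Hermitian involution. A \emph{triple} is an operator $1+w_1+w_2+w_3\in\cC$ on at least three unweighted rigid wires, where on each wire the words $w_i$ use the three letters of a frame.

\begin{lemma}\label{basic}
Let $\rho\in\cC$ be a nonzero positive semidefinite operator that is diagonal on classical wires. Then $\rho$ is a product of commuting factors of the following kinds:
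\begin{enumerate}[label=(\alph*)]
\item $1+w$, where $w$ is a word on linear atoms, on two plain strands, or on two plain classical wires;
\item a triple;
\item a rank-one operator on two rigid wires that no other factor involves;
\item a diagonal matrix on one hard wire, which is singular or scalar unless the wire is weighted;
\item an operator $G$ on soft atoms such that $G\otimes G$ commutes with the operator $\Lambda$ of these atoms.
\end{enumerate}
Linear wires are unweighted, and all triples on a given type of wire use the same frame.
\end{lemma}

\begin{proof}
We use induction on the number of atoms. Normalize $\tau(\rho)=1$, and write $\rho_S$ for the marginal on $S$. A hard wire with singular marginal splits off as a factor (d). So assume that all hard atoms $b$ have invertible marginals $\rho_b$.

First suppose that the marginal on all hard atoms is $\bigotimes\rho_b$. Damping the soft atoms gives $\rho_\eta\in\cC$, which is positive definite for small $\eta$. Then $\log\rho_\eta$ is quadratic and has no term that joins a hard atom to another atom. So $\rho_\eta=\bigotimes\rho_b\otimes G_\eta$, where $G_\eta\otimes G_\eta$ commutes with $\Lambda$. These identities are polynomial in $\eta$, so they hold at $\eta=1$.

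Otherwise take a minimal set $S$ of hard atoms such that $\rho_S=\bigotimes_{b\in S}\rho_b+W$ with $W\neq0$. Then $\tau_bW=0$ for each $b\in S$. We show that $\rho_S$ has kind (c), or is fixed under multiplication by a word as in (a), or is a triple whose words fix it. This completes the induction. In the first case $\rho_S$ splits off. In the other two the words fix $\rho$, and comparing coefficients at any $b\in S$ gives $\rho=(1+w)\tau_b\rho$ or $\rho=(1+w_1+w_2+w_3)\tau_b\rho$.

\medskip\noindent\textbf{Case 1:} $S$ contains a weighted wire $a$.

Put $\rho^{xy}=\langle x|_a\,\rho_S\,|y\rangle_a$, and suppose that $\rho^{00}$ is invertible. Contracting two copies over $a$, with weights $\operatorname{diag}(1,t)$ and $\operatorname{diag}(1,t')$, gives
\[
\rho^{00}\otimes\rho^{00}+tt'\,\rho^{11}\otimes\rho^{11}\pm t\,\rho^{10}\otimes\rho^{01}\pm t'\,\rho^{01}\otimes\rho^{10}\in\cC.
\]
Divide by its value at $t=t'=0$. By $(*)$, it is a product across the two copies for all small $t,t'$. So $\rho^{01}=0$ and $\rho^{11}$ is proportional to $\rho^{00}$. This gives $W=0$, a contradiction. Hence $\rho^{00}$ is singular, and likewise $\rho^{11}$.

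For $t$ near 1, $\rho^{00}+t\rho^{11}$ is positive definite, so it is a product. If $|S|\ge3$, its one-atom marginals are proportional to the $\rho_b$. It is then proportional to $\bigotimes\rho_b$, and so is $\rho^{00}$, which is impossible. Thus $S=\{a,b\}$, the atom $b$ is a weighted wire, and $\rho^{00},\rho^{11}$ have complementary supports. So $w=\pm Z_aZ_b$ fixes $\rho_S$.

If $\rho_S$ has rank 1, it is not diagonal, so both wires are rigid and we have (c). Otherwise $1+w\in\cC$ by (C2), and both wires are classical. Applied to $1+Z^{\otimes4}$, the conclusion $|S|=2$ also shows that weighted wires are not linear. So we have (a).

\medskip
In the remaining cases $S$ has no weighted wire, so $\rho_S=1+W$. If $S$ contains a rigid wire, then $\|W\|^2=3$ by Lemma~\ref{rigid}. If $S$ contains a binary atom, a unitary conjugation negates its letter and hence $W$. Then $-1\le W\le1$ and $\|W\|^2\le1$. So $S$ cannot contain both.

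\medskip\noindent\textbf{Case 2:} All atoms of $S$ are binary.

Then $W=cw$ for a word $w$ and $0<c\le1$, and $c=1$ by $(*)$. If $|S|=2$, the atoms are both strands or both classical, since $w$ is even. Contraction with four copies of $1+w$ transfers linearity from one to the other.

If $|S|\geq3$, write $S=\{a,b\}\cup C$. Place four copies of $1+w$ on
\[
(a_1,b,C),\quad(a_2,b,C'),\quad(a_3,b',C'),\quad(a_4,b',C).
\]
Multiply them and trace out $b,b',C,C'$. Only the empty and the full product of the four words survive. An even number of pairs of these words anticommute, so the full product squares to 1. The result is $1\pm\sigma_a^{\otimes4}$, and every $a\in S$ is linear.

\medskip\noindent\textbf{Case 3:} All atoms of $S$ are rigid.

If $|S|=2$, then $\|W\|^2=3$ means that $\rho_S$ has rank 1. Let $|S|\ge3$. At each wire $a$, the coefficients $W_\sigma$ with $\sigma\ne1$ are orthonormal. The operator $W_Z=\tau_a(Z_a\rho_S)$ lies in $\cC$, and is Hermitian and traceless on each of its wires. A nonzero traceless Hermitian $2\times2$ matrix is invertible. So by Lemma~\ref{rigid} all Schmidt spaces of $W_Z$ have dimension 1, and $W_Z$ is a product of operators $Z$ and Majorana operators.

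Suppose that for some $a$ this product contains a Majorana operator $m$ on a wire $b$. Contracting two copies gives $m^{(1)}m^{(2)}\in\cC$, and multiplying by $Z^{(1)}Z^{(2)}$ gives the same for the orthogonal Majorana operator. Contract this with two copies of $\rho_S$ over $b$. We get $W_m\otimes W_m\in\cC$, for the coefficient $W_m$ at $b$. It is again a product by Lemma~\ref{rigid}. So $W$ is a sum of three products, one for each letter at $b$.

Otherwise $W=\pm\prod_aZ_a+W'$, where $W'$ lies in $\bigotimes_aM_a$ and $\|W'\|^2=2$. Then $\rho_S$ is supported on the strings of one parity, and $W'$ maps $|x\rangle$ to a multiple of its complement. Positivity bounds each multiplier by 2 in modulus, and $\|W'\|^2=2$ forces equality.

Fix $a,b\in S$. In the basis indexed by $(x_a,x_b)$, the Gram matrix of $W'$ on $\{a,b\}$ has two $2\times2$ blocks, each with diagonal entries $\frac12$. Contract two copies of $\rho_S$ over the other wires. By Lemma~\ref{rigid}, the squares of the eigenvalues of this Gram matrix sum to 2. So both blocks have rank 1. Rotating $M_a$ and $M_b$ normalizes the two off-diagonal phases, and gives
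\[
W'=\gamma_a\gamma_bW_1+\delta_a\delta_bW_2.
\]
For a third wire $c$, the Gram matrix on $\{a,c\}$ also has rank 2. This rank is the sum of the dimensions of the Schmidt spaces of $W_1$ and $W_2$ at $c$. So $W_1$ and $W_2$ are products.

In both situations $W=w_1+w_2+w_3$, where the $w_i$ are orthonormal Hermitian products. By Lemma~\ref{rigid}, they use orthogonal letters on every wire. So $\rho_S$ is a triple, and each $w_i$ fixes it because $\tau(w_i\rho_S)=1$.

Finally, let two triples have frames at an angle $\theta$ on a wire $a$. Contract each with a copy of itself, leaving two copies of $a$ and of one other wire. Then contract the two results over the two copies of $a$. We get $1+W''$ with $\|W''\|^2=1+2\cos^4\theta+2\sin^4\theta$. This equals 3 by Lemma~\ref{rigid}, so the frames agree.
\end{proof}

\section{Case: All Signatures Have Parity}\label{sec:parity}

Factor each reduced signature as a tensor product as far as possible, allowing crossings to reorder its ports. The factors have parity. Replace each vertex by its factors, and call the connected components of the resulting grid \emph{blocks}. A block is of \emph{product type} if each of its factors has at most two nonzero values.

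To define the second tractable type, let $p$ assign a symmetric endomorphism to the plane of each edge of a block. For a factor $h$ put
\[
\Lambda_p=\sum_j\Big(\gamma_j^{(1)}(p\gamma_j)^{(2)}+\delta_j^{(1)}(p\delta_j)^{(2)}\Big).
\]
Let $J$ be the linear space of all $p$ with $\Lambda_p(h\otimes h)=0$ for every factor $h$ of the block. The \emph{matchgate space} of an edge is the sum of the ranges of the $p\in J$ on it. An edge is a \emph{matchgate edge}, a \emph{half edge} or an \emph{affine edge} if this space has dimension 2, 1 or 0.

\begin{definition}\label{split}
A block is of \emph{split type} if the following hold.
\begin{enumerate}
\item The matchgate spaces of half edges are not isotropic, and each factor has an even number of half edges.

Apply a gauge transformation that makes these spaces $\mathbb C\gamma$ at the left ends. At each factor, use braids to regroup the Majorana operators of the half edges into new ports, each wholly inside or wholly orthogonal to the matchgate spaces. Use crossings to put the ports inside the matchgate spaces first.
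\item Each factor becomes $G_v\otimes A_v$, where $G_v$ is a matchgate signature on these first ports and $A_v$ has affine support.
\item The function $\prod_vA_v$, restricted to assignments that agree at the two ends of each affine edge, is affine.
\end{enumerate}
\end{definition}

This property is unchanged by gauge transformations. The Appendix evaluates blocks of split type in polynomial time.

\begin{lemma}\label{blocks}
If $\Omega$ is quadratic, every block is of product type or of split type.
\end{lemma}

\begin{proof}
A port that is constant on a support is a unary factor, and so is its partner. Such a block is of product type. Now let $h$ be a factor of any other block. The operator $hh^\dagger$ is a partial trace of some $g_vg_v^\dagger$, so it lies in $\cC$. Dephase it and apply Lemma~\ref{basic}. The result is $\sum_x|x\rangle\langle x|\otimes h_xh_x^\dagger$, where $x$ ranges over values of the classical ports.

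So each $h_x$ is a product of vectors on four groups of atoms: the rigid wires, the soft atoms, the plain strands and the linear strands. Each group has an even number of Majorana operators, as $h_xh_x^\dagger$ has rank 1. Up to scalars, only the last vector depends on $x$.

The vector $G$ on the soft atoms is a matchgate signature. Indeed, $G\otimes G$ is an eigenvector of $\Lambda$ by (e). Its eigenvalue is 0, because the parity operator of one copy anticommutes with $\Lambda$. The plain strands are paired by words of degree 2, so their vector is also a matchgate signature.

\medskip\noindent\textbf{Step 1:} Blocks with a rigid wire.

Since $h$ does not factor, either none or all of its ports are rigid. So all wires of the block are rigid. If all factors are binary, the block is of product type. A factor of larger arity is a product of triples, so it is a stabilizer state in their frames. A binary factor with an unweighted port is maximally entangled, and by Case 1 of Lemma~\ref{basic} its other port is unweighted too. Contraction with it carries a triple, and its frame, from one port to the other.

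So every edge has a frame, and every factor is a stabilizer state in these frames. A gauge transformation makes all factors affine. Step 3 will show that all edges are affine edges, so the block is of split type.

\medskip\noindent\textbf{Step 2:} Blocks with a plain classical wire.

Let $C$ be a maximal set of plain classical ports of $h$ that are tied together by words $\pm ZZ$. These ports carry one bit $t$, which is independent of all other atoms in the dephased operator. By parity $|C|$ is even. Let $x$ now denote the other classical ports. Then $h=\sum u(t,x)|t\rangle|x\rangle\psi_x$ with unit vectors $\psi_x$, and $|u(t,x)|=a_tb_x$.

Dephase $x$, trace out the remaining atoms outside $C$, and contract two copies over $x$. We get
\[
F(t_1,t_2,t_3,t_4)=\sum_xu(t_1,x)\overline{u(t_2,x)}\,u(t_3,x)\overline{u(t_4,x)}\in\cC.
\]
Regard $F$ as a vector and dephase $FF^\dagger$. This gives the diagonal operator $|F|^2$ on plain classical wires. By Lemma~\ref{basic}, it is a product of unary functions and of constraints $t_i=t_j$ or $t_i\ne t_j$. It is nonzero at all points $(t,t,s,s)$ and $(t,s,s,t)$, so there are no constraints. Hence
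\[
|F(1,0,0,0)\,F(0,1,0,0)|=|F(1,1,0,0)\,F(0,0,0,0)|.
\]
With $r(x)$ the phase of $u(1,x)/u(0,x)$, this says $|\sum_xb_x^4r(x)|=\sum_xb_x^4$. So $r$ is constant, and $C$ splits off from $h$. Thus $C$ contains all ports of $h$. By connectivity the block is of product type.

\medskip\noindent\textbf{Step 3:} The matchgate spaces.

In the remaining blocks every atom is soft, a plain strand, or linear. Let $p_0$ be the orthogonal projection onto the soft atoms and plain strands. We have shown that $p_0\in J$.

Conversely, let $p\in J$, extended by zero outside the block. By the edge identities in Section 2, the terms of $\Lambda_p$ at the two ends of an edge cancel. So $\Lambda_p$ annihilates $D\otimes D$ for every gadget $D$, and hence for every $D\in\cC$. For an operator $D$ this says that $\Lambda_p$ commutes with $D\otimes D$.

Take $D=1+W$, where $W$ has no terms of degree below 4. Consider the part of the commutator that has degree 1 in the second copy. It is a multiple of $\sum_m(\partial_mW)(pm)^{(2)}$, where $m$ ranges over the $\gamma_j,\delta_j$ and $\partial_m$ deletes $m$ from a monomial. Taking for $D$ the operators $1+\sigma^{\otimes4}$ and the triples, we see that $p$ vanishes on linear atoms and on wires with a frame. Since $p$ is symmetric, its range is orthogonal to them.

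So the matchgate spaces are the ranges of $p_0$ in the present blocks, and they are zero in Step 1. Conditions 1 and 2 of Definition~\ref{split} follow. The supports are affine because, on linear atoms, the dephased operator is a stabilizer projector.

\medskip\noindent\textbf{Step 4:} The phases.

Choose the gauge so that all strands are among the $\gamma_j,\delta_j$. Join the $A_v$ along the classical edges, and leave the linear strands open. For an assignment $x$ to the classical edges, let $\Psi_x$ be the resulting vector on the strands. It is nonzero exactly on an affine space $\mathcal X$, which we may assume nonempty. Translate so that $\mathcal X$ is a linear space.

By Lemma~\ref{basic}, the $\Psi_x$ have equal norms and are stabilizer states for one group of words, with signs that depend linearly on $x$. So, in coordinates on $\mathcal X$, there are even words $m_j$ such that
\[
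\Psi_x=U(x)\,\psi_x,\qquad\psi_x=\prod_jm_j^{x_j}\,\Psi_0,\qquad|U(x)|=1.
\]
The function $(x,y)\mapsto\psi_x(y)$ is affine, and so are the signs from crossings. It remains to show that $U$ is affine.

The operators $1+Z^{(1)}Z^{(2)}$ copy the values of classical edges to outside wires. So the operator $\sum_{x,x'}|x,x'\rangle\langle x,x'|\otimes\Psi_x\Psi_{x'}^\dagger$ lies in $\cC$. Take four copies of it. Use the operators $1+Z^{\otimes4}$ to force the four pairs $(x,x')$ to have the form
\[
(x,\,x+d),\quad(x+d+d',\,x+d'),\quad(z+d,\,z),\quad(z+d',\,z+d+d').
\]
Here $d=a+b$ and $d'=a'+b'$ are read from four further lists of outside wires. Multiply by $\prod(1+\sigma^{\otimes4})$ over all strands, which equals $\sum_w w^{\otimes4}$ with one word $w$ for each set of strands. Trace out everything except $a,b,a',b'$.

For each $w$ and $d$ we have $\psi_{x+d}^\dagger w\psi_x=c\,(-1)^{\ell(x)}$ with $\ell$ linear. The number of $w$ with $c\neq0$, and the modulus of these $c$, do not depend on $d\in\mathcal X$. The four such factors multiply to $|c|^4$. So up to a positive constant we have built the diagonal operator
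\[
\Big|\sum_{x\in\mathcal X}U(x)\,\overline{U(x+d)}\,\overline{U(x+d')}\,U(x+d+d')\Big|^2\qquad(d,d'\in\mathcal X),
\]
which is zero for other $d,d'$. Its wires are linear and hence unweighted. By Lemma~\ref{basic}, it is constant on an affine support. It equals $|\mathcal X|^2$ when $d=0$ or $d'=0$, so it equals $|\mathcal X|^2$ for all $d,d'\in\mathcal X$.

Thus the summand does not depend on $x$. It is a bicharacter of $(d,d')$, with values $\pm1$. Taking $d=d'$ gives $U(d)^4=U(0)^4$, and it follows that $U=U(0)\,i^{\ell}(-1)^q$ with $\ell$ linear and $q$ quadratic. Identifying the two ends of the other affine edges preserves affinity, so condition 3 holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for signatures with parity]
If some invertible transfer matrix on six wires is not free, the problem is \numP-hard by Lemmas~\ref{notfree} and~\ref{hard}. Otherwise every feasible grid is quadratic, by Lemma~\ref{hard}.

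Given a grid, solve the linear program and return 0 if it is infeasible. Otherwise compute the reduced signatures and the blocks. By Lemma~\ref{redraw} we can draw the blocks and rings apart, at the cost of kinks and a sign. Kinks do not change the type of a block. A ring contributes 0 or 2. A block of product type has at most two assignments of nonzero weight. By Lemma~\ref{blocks} every other block is of split type, and the Appendix evaluates it.

The criterion says that every invertible transfer matrix on six wires lies in the set $\mathcal Y$ from the proof of Lemma~\ref{hard}. Homogeneous equations for $\mathcal Y$ can be computed by elimination, and we multiply them by the determinant. An equation of degree $s$ is a linear condition on $W^{\otimes s}$. By Lemma~\ref{mirror} we can test it on all gadgets at once, for each choice of directions of the six wires.
\end{proof}

\section{Case: Some Signature Has No Parity}\label{sec:noparity}

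A ring with $k$ self-crossings that winds an odd number of times around exactly the vertices in a set $S$ contributes
\[
1+(-1)^{k+\sum_{v\in S}\pi_v},
\]
where $\pi_v$ is the parity of $\sigma|_v$. Two rings cross an even number of times. So rings can impose any system of affine equations on the $\pi_v$. In particular, the even and odd parts of all signatures are available.

For a grid and a vector $\pi$ of parities, let $Z_\pi$ be the value obtained by keeping the part $\pi_v$ at each vertex $v$. Call $(\cF\mid\cG)$ \emph{mixed} if some standard grid has $Z_\pi Z_{\pi'}\neq0$ with $\pi\ne\pi'$. Equivalently, for some $f$ with parts $f_0,f_1$, the tensor $f_0\otimes f_1$ has a nonzero pairing with the space $L$ of Lemma~\ref{mirror}, where $s=2$ and the labels are all the parts. So this property is decidable.

\begin{lemma}\label{unmixed}
If $(\cF\mid\cG)$ is not mixed, then $\Hx(\cF\mid\cG)$ is Turing equivalent to the problem defined by the parts of $\cF$ and $\cG$.
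\end{lemma}
\begin{proof}
Suppose a reduced signature $g_v$ of a feasible grid has two nonzero parts $g_{v,0}$ and $g_{v,1}$. Balance the grid, and label each vertex by the parts of its signature. By Lemma~\ref{mirror}, $\bar g_{v,0}\otimes\bar g_{v,1}\in L$. It has a nonzero pairing with $g_{v,0}\otimes g_{v,1}$. So some standard cover has two labellings with nonzero values that differ at a copy of $v$. By Lemma~\ref{lp} the pair is mixed.

Hence all reduced signatures have parity, and the linear program tells us which part to keep at each vertex. Rings give the reverse reduction.
\end{proof}

\begin{lemma}\label{mixed}
If $(\cF\mid\cG)$ is mixed, then $\Hx(\cF\mid\cG)$ is Turing equivalent to an ordinary Holant problem on a domain of size four.
\end{lemma}
\begin{proof}
Take two copies of a grid with $Z_\pi Z_{\pi'}\ne0$. Use rings to restrict their parities to $(\pi,\pi')$ or $(\pi',\pi)$. Both choices have the same nonzero weight. So we have a uniformly weighted bit $s$, which is the parity at some vertex $v$. Pulling an edge $e$ over $v$ multiplies each term by $(-1)^{s\sigma(e)}$. Take a second such bit $s'$, with vertex $v'$, and pull all edges at $v'$ over $v$. This gives the factor $(-1)^{ss'}$. Since
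\[
\sum_{s,s'}(-1)^{ss'+s\sigma(e)+s'\sigma(e')}=2(-1)^{\sigma(e)\sigma(e')},
\]
we can insert the sign $(-1)^{\sigma(e)\sigma(e')}$ for any two edges $e,e'$. In particular, we can cancel the sign of any crossing.

So the problem is equivalent to the bipartite problem on general graphs, without crossing signs, that has this two-wire sign as an additional signature. Give left and right ports separate copies of $\mathbb C^2$, and let an edge pair the first copy with the second. This is a nondegenerate symmetric form on $\mathbb C^4$, and an algebraic change of basis makes it the standard one. An instance that joins two ports of the same side has value 0.
\end{proof}

In the situation of Lemma~\ref{unmixed} we apply Section~\ref{sec:parity}, and in that of Lemma~\ref{mixed} we apply Theorem~\ref{zhou}. This completes the proof of Theorem~\ref{main}.

\section*{Appendix}

We evaluate a block of split type in polynomial time. The space $J$, and with it the matchgate spaces, is found by linear algebra over a fixed number field $K$ that contains $i$ and all entries of the finitely many possible factors.

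The gauge on a half edge $e$ is $\operatorname{diag}(1,\sqrt{\lambda_e})$ for some $\lambda_e\in K^*$. We first show that all these square roots lie in one fixed number field. Each factor $h$ is an eigenvector of the parity operator of $A_v$. Let $m$ be the indicator string of the half edges of $h$. In the original coordinates this operator maps $|x\rangle$ to
\[
\pm c\prod_{e:\,m_e=1}\lambda_e^{\epsilon x_e}\,|x\oplus m\rangle,
\]
where $c$ is a constant and $\epsilon=\pm1$ depends on the side of $h$.

Let $\nu$ be a discrete valuation of $K$ at which all nonzero entries of all factors are units. Then $\sum_{e:\,m_e=1}\nu(\lambda_e)x_e$ is constant on the support of $h$. So the gauge transformation $\operatorname{diag}(1,t^{\nu(\lambda_e)})$ on the half edges only scales each factor, and it preserves the matchgate spaces. For generic $t$ it moves a non-isotropic line unless $\nu(\lambda_e)=0$. Hence the $\lambda_e$ are units outside a fixed finite set of primes. By Dirichlet's unit theorem they lie in finitely many square classes, as required.

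Now compute the $G_v$ and $A_v$, and redraw the block with all $G_v$ to the left of all $A_v$. The rest of the drawing consists of wires, crossings and braids. Let $\beta(y,z)$ be its signature, where $y$ indexes the ports of $G=\bigotimes G_v$ and $z$ those of $A=\bigotimes A_v$. It is a network of matchgates, and it is also an affine function that we can compute explicitly.

The signature $\beta$ is determined by linear relations that pair up its Majorana operators, one relation for each of the two paths through an edge. No path joins a port of $G$ to a port of $A$. Hence $\beta(y,z)=\beta_1(y)\beta_2(z)$. Choose $(y_0,z_0)$ in its support. The value of the block is
\[
\sum_{y,z}\beta(y,z)G(y)A(z)=\frac{1}{\beta(y_0,z_0)}\Big(\sum_y\beta(y,z_0)G(y)\Big)\Big(\sum_z\beta(y_0,z)A(z)\Big).
\]
The first sum is a planar network of matchgates, and Kasteleyn's algorithm evaluates it. In the second sum, $\beta(y_0,z)\ne0$ forces agreement at the two ends of each affine edge. So the summand is affine by condition 3. We find its support from the local supports by Gaussian elimination. We find its normal form by evaluating it at a base point and at the translates by one or two basis vectors. The sum is then a Gauss sum.

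Here is an example in which every edge is divided. On eight ports, let $\gamma_1,\dots,\gamma_8$ be in a stabilizer state whose words are supported on the codewords of the $[8,4,4]$ Hamming code. Let $\delta_1,\dots,\delta_8$ be in a generic matchgate state. Use this signature on the left, and one with the roles of $\gamma$ and $\delta$ interchanged on the right. These signatures are not matchgate signatures, since the code has no word of weight 2. They are not affine, since their two-port marginals are not multiples of projectors. The formula above evaluates all their grids, and in particular all planar ones.

\end{document}
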